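\documentclass{amsart}

\title[Basins of two-resonant biholomorphisms]{A short proof of the basin theorem for two-resonant biholomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage[margin=0.9in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Dif}{{\sf Diff}(\C^n,O)}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{abstract}
Raissy and Vivas proved that a 2-resonant germ of biholomorphism of $\C^n$ has a basin of attraction if it is parabolically-attracting along an irregular non-degenerate characteristic direction. We give a short proof that uses no result on the dynamics of germs tangent to the identity. The basin is the union of a sequence of explicit boxes, each mapped into the next.
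\end{abstract}

\maketitle

\section{introduction}

Let $\Dif$ be the set of germs of biholomorphisms of $\C^n$ that fix the origin $O$ and have diagonalizable differential there. A basic question about $F\in\Dif$ is whether it has a {\it basin of attraction}: a non-empty open set $U$, not necessarily connected, such that $O\in\overline U$, $F(U)\subset U$, and all orbits in $U$ converge to $O$.

If the eigenvalues $\lambda_1,\dots,\lambda_n$ of $dF_O$ lie in the open unit disc, a whole neighborhood of $O$ is attracted. When some of them lie on the unit circle, the linear part no longer decides, and one turns to the {\it resonant} terms, which survive in a Poincar\'e-Dulac normal form.

For germs {\it tangent to the identity} every term is resonant, and the study of convergent orbits is organized around the {\it characteristic directions} of \'Ecalle \cite{Ec} and Hakim \cite{Ha}. Hakim \cite{Ha1} found basins along the non-degenerate directions whose directors have positive real part. In dimension two, Vivas \cite{Vi} found basins along the directions that are {\it irregular} in the classification of Abate and Tovena \cite{AT}; in the non-degenerate case these have director zero.

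Bracci and Zaitsev \cite{BZ}, and then Bracci, Raissy and Zaitsev \cite{BRZ}, considered germs whose resonances are generated by independent multi-indices. Such a germ acts on the corresponding monomials approximately as a map tangent to the identity, its {\it parabolic shadow}. Under a sign condition, called {\it parabolic attraction}, they lifted the basins of Leau-Fatou and of Hakim from the shadow to the germ. Raissy and Vivas did the same for irregular directions (the definitions are in section 2).

\begin{theorem}[{\cite[Theorem 1]{RV}}]\label{main}
Suppose that $F\in\Dif$ is $2$-resonant with respect to $\lambda_1,\dots,\lambda_r$, that these eigenvalues have modulus $1$, and that the others have modulus less than $1$. If $F$ is irregular-nondegenerate and parabolically-attracting along a vector $v$, then $F$ has a basin of attraction with $O$ on its boundary.
\end{theorem}

The two hypotheses concern the same vector $v$, as they do in the proof in \cite{RV}. The statement there leaves this implicit, and we show in section 4 that it is necessary.

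The proof in \cite{RV}, which is the only one we know of (see also the survey \cite[Section 3.8.2]{Re}), constructs a single invariant region. With suitable functions $x,y$ of the resonant monomials, it is cut out by
$$
\Re x>R,\qquad |\operatorname{Arg}x|<\theta,\qquad \Re y>R,\qquad |y|^N<|x|,\qquad |z_j|<|x|^{-\beta}.
$$
Its invariance rests on estimates from \cite{Vi} and \cite{BRZ}. Besides controlling arguments, one has to compare the growth of $|y|$ and the decay of each $|z_j|$ with the growth of $|x|$.

\smallskip
Our strategy is to compare each quantity with the time $\ell$ instead. We use the boxes
$$
B_\ell=\Big\{\,|x-\ell|<\delta\ell,\quad |y-\log\ell|<\tfrac12\log\ell,\quad \|z\|<\ell^{-\beta}\Big\}
$$
and show that $F(B_\ell)\subset B_{\ell+1}$ for large $\ell$. The sizes of $x$ and $y$ on $B_\ell$ are known in advance, so all error terms are visibly negligible, and the inclusion reduces to two triangle inequalities and Bernoulli's inequality. The sector, the half-planes and the cusp $|y|^N<|x|$ are not needed. Nor is a basin for the shadow: the only theorem we use is Poincar\'e-Dulac normalization to finite order.

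The projection to the resonant monomials, and the use of a small power to bound $\|z\|$, come from \cite{BZ,BRZ}. The functions $x,y$ are those of Vivas \cite{Vi}, whose construction of Fatou coordinates already shows that $y$ behaves like $\log x$. Following orbits through a chain of sets indexed by time is a familiar device, used for instance for wandering domains in \cite{ABDPR}. Our contribution is to observe that the boxes above make the rest of the earlier argument unnecessary.

\medskip
The paper is organized as follows. Section 2 contains the definitions and an elementary lemma, which shows that the boxes are not empty. Theorem \ref{main} is proved in section 3. Section 4 gives the example announced above and treats dicritical shadows.

\section{preliminaries}

We write $\N=\{0,1,\dots\}$, $|L|=\sum l_j$ and $z^L=\prod z_j^{l_j}$ for $L\in\N^n$. The norm $\|\cdot\|$ is the maximum norm, and $e_1,\dots,e_n$ is the standard basis. The differential $dF_O$ is taken to be diagonal. For $|L|\ge2$, the monomial $z^Le_j$ is {\it resonant} if $\lambda^L=\lambda_j$.

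\begin{defin}\label{res}
The germ $F$ is {\it $2$-resonant with respect to} $\lambda_1,\dots,\lambda_r$ if there are $\Q$-linearly independent $P=(p_j)$ and $Q=(q_j)$ in $\N^r\times\{0\}^{n-r}$ such that, for $j\le r$ and $|L|\ge2$,
$$
\lambda^L=\lambda_j\iff L\in e_j+\N P+\N Q.
$$
\end{defin}

In particular $\lambda^P=\lambda^Q=1$. We put $u=\pi(z):=(z^P,z^Q)$ and $M:=\max(|P|,|Q|)$.

We use the Poincar\'e-Dulac theorem in the following form \cite[Chapter 5]{Ar}. Let $2\le d_0\le d$, and suppose that all nonlinear monomials of $F$ of degree less than $d_0$ are resonant. Then a polynomial change of coordinates $z\mapsto z+O(\|z\|^{d_0})$ makes the same true in degrees less than $d$. Such a change does not alter the terms of degree less than $d_0$.

After this normalization, the nonlinear monomials of degree less than $d$ in $F_j$, for $j\le r$, have the form $z_ju^K$ with $K\in\N^2$. The least $|K|$ that occurs, for $d$ large, is the {\it weighted order} $k\ge 1$ of $F$. Its finiteness is part of the hypotheses of Theorem \ref{main}. For $d>kM+1$ we therefore have
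\begin{equation}\label{nf}
\begin{aligned}
F_j(z)&=\lambda_jz_j\big(1+A_j(u)+O(\|u\|^{k+1})\big)+O(\|z\|^d), && j\le r,\\
F_j(z)&=\lambda_jz_j+O(\|z\|^2), && j>r,
\end{aligned}
\end{equation}
where the $A_j$ are homogeneous polynomials of degree $k$. Since $z_jA_j(u)$ has degree at most $kM+1$ in $z$, we can raise $d$ at will without changing the $A_j$. Multiplying the components in \eqref{nf} gives
\begin{equation}\label{shadow}
\pi(F(z))=u+H(u)+O(\|u\|^{k+2})+O(\|z\|^d),\qquad
H(u):=\Big(u_1\sum_{j\le r}p_jA_j(u),\ u_2\sum_{j\le r}q_jA_j(u)\Big).
\end{equation}
The map $u\mapsto u+H(u)$ is a {\it parabolic shadow} of $F$.

A vector $v\in\C^2\setminus\{0\}$ is a {\it normalized non-degenerate characteristic direction} if $H(v)=-v/k$. Exchanging $P$ and $Q$ if necessary, we assume that $v_1\neq0$, and we set
$$
v(t):=(v_1,v_2+t),\qquad h(t):=H_1(v(t))/v_1,\qquad g(t):=H_2(v(t))-(v_2+t)h(t).
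$$
Then $h(0)=-1/k$ and $g(0)=0$. Up to constant factors and the substitution $\xi=(v_2+t)/v_1$, these are the polynomials $H_1(1,\xi)$ and $H_2(1,\xi)-\xi H_1(1,\xi)$ used to classify directions in \cite{AT,RV}. The direction is {\it irregular} if $\operatorname{ord}_0g>\operatorname{ord}_0h+1$. As $h(0)\ne0$, this means that
\begin{equation}\label{irr}
g(t)=-\frac c\nu\,t^{\nu+1}+O(t^{\nu+2})\qquad\text{for some integer $\nu\ge1$ and some $c\neq0$}.
\end{equation}
In \cite{RV} the orders of vanishing are finite. The theorem also holds if $g\equiv0$, as we check in section 4.

\begin{defin}
Let $v$ be a normalized non-degenerate characteristic direction of a parabolic shadow of $F$. Then $F$ is {\it irregular-nondegenerate along $v$} if \eqref{irr} holds, and {\it parabolically-attracting along $v$} if $\Re A_j(v)<0$ for all $j\le r$.
\end{defin}

\begin{lemma}\label{onto}
If $0<\rho\le1$ and $\|u\|\le\rho^M$, then $u=\pi(z)$ for some $z$ with $\|z\|\le\rho$.
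\end{lemma}

\begin{proof}
There is an index $a$ with $p_a>0=q_a$. Otherwise $NQ-P\in\N^n\setminus\{0\}$ for some integer $N$. As $\lambda^{e_1+NQ-P}=\lambda_1$, Definition \ref{res} would give $NQ-P\in\N P+\N Q$, contradicting independence. Likewise there is an index $b$ with $q_b>0=p_b$. Take $z_a=\rho\zeta_1$, $z_b=\rho\zeta_2$, and all other coordinates equal to $\rho$. Then $\pi(z)=(\rho^{|P|}\zeta_1^{p_a},\rho^{|Q|}\zeta_2^{q_b})$, and we can solve $\pi(z)=u$ with $|\zeta_1|,|\zeta_2|\le1$.
\end{proof}

\section{irregular non-degenerate 2-resonant germs}

We prove Theorem \ref{main} in a slightly more precise form.

\begin{theorem}\label{precise}
Under the hypotheses of Theorem \ref{main}, there is a non-empty open set $U$ such that $O\in\partial U$, $F(U)\subset U$, and the iterates of $F$ converge to $O$ uniformly on $U$.
\end{theorem}

\begin{proof}
Since $\Re A_j(v)<0$, we can fix $0<\delta\le1/5$ and $0<\beta<1/(kM)$ such that
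\begin{equation}\label{const}
\Re\big(A_j(v)/\xi\big)\le-2\beta\qquad\text{whenever $|\xi-1|\le\delta$ and $j\le r$}.
\end{equation}
Raise $d$ in \eqref{nf} so that $\beta d\ge3$. Where $z^P\neq0$, define $s$ and $t$ by $\pi(z)=s\,v(t)$, that is, $s=z^P/v_1$ and $t=z^Q/s-v_2$. Where also $t\ne0$, put
$$
x:=\frac1{s^k},\qquad y:=\frac1{ct^\nu}.
$$
For each integer $\ell\ge2$, let $B_\ell$ be the open set of points $z$ at which $x$ and $y$ are defined and
$$
|x-\ell|<\delta\ell,\qquad |y-\log\ell|<\tfrac12\log\ell,\qquad \|z\|<\ell^{-\beta}.
$$

We claim that there is $\ell_0$ such that $B_\ell\ne\emptyset$ and $F(B_\ell)\subset B_{\ell+1}$ for all $\ell\ge\ell_0$. The theorem then follows with $U=\bigcup_{\ell\ge\ell_0}B_\ell$. Indeed, $U$ is open, non-empty and invariant, and $\|F^{\circ i}(z)\|<(\ell_0+i)^{-\beta}$ on $U$. Since $z^P\neq0$ on $U$, the origin lies in $\overline U\setminus U$.

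\smallskip\noindent{\it The boxes are not empty.}
Take $s=\ell^{-1/k}$ and $t$ with $ct^\nu=1/\log\ell$, so that $x=\ell$ and $y=\log\ell$. As $\beta M<1/k$, we have $\|s\,v(t)\|\le(\ell^{-\beta}/2)^M$ for large $\ell$. Lemma \ref{onto} gives a point of $B_\ell$ over $s\,v(t)$.

\smallskip\noindent{\it One iteration.}
From now on $z\in B_\ell$, a prime denotes the value of a function at $F(z)$, and all estimates hold as $\ell\to\infty$, uniformly on $B_\ell$. By the definition of $B_\ell$,
$$
\|u\|\asymp|s|\asymp\ell^{-1/k},\qquad |t|\asymp(\log\ell)^{-1/\nu},\qquad \|z\|^d<\ell^{-3}=O(|s|^{k+2}).
$$
Hence \eqref{shadow} reads $s'v(t')=s\big(v(t)+s^kH(v(t))+O(|s|^{k+1})\big)$. The first component, and the quotient of the two components, give
\begin{equation}\label{st}
s'/s=1+s^kh(t)+O(|s|^{k+1}),\qquad t'=t+s^kg(t)+O(|s|^{k+1}).
\end{equation}
Powers of $\ell$ dominate powers of $\log\ell$, so $|s|=o(|t|^{\nu+1})$. Thus \eqref{irr} and \eqref{st} give $t'/t=1-\frac c\nu s^kt^\nu(1+o(1))$. In particular $s't'\neq0$. Raising $s'/s$ to the power $-k$ and $t'/t$ to the power $-\nu$, and using $h(0)=-1/k$, we obtain
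\begin{equation}\label{xy}
x'=x+1+O(|s|+|t|),\qquad y'=y+\frac{1+o(1)}x.
\end{equation}
We now check the three inequalities defining $B_{\ell+1}$, for large $\ell$.

\smallskip\noindent{\it The inequality for $x$.}
By \eqref{xy},
$$
|x'-(\ell+1)|\le|x-\ell|+O(|s|+|t|)<\delta\ell+\delta.
$$

\noindent{\it The inequality for $y$.}
Let $\Delta=\log(\ell+1)-\log\ell=(1+o(1))/\ell$. Since $|\ell/x-1|<\delta/(1-\delta)\le1/4$, \eqref{xy} gives $|y'-y-\Delta|\le(1/4+o(1))/\ell<\Delta/2$. Therefore
$$
|y'-\log(\ell+1)|\le|y-\log\ell|+\Delta/2<\tfrac12\log(\ell+1).
$$

\noindent{\it The inequality for $\|z\|$.}
Let $j\le r$. By homogeneity, $A_j(u)=(A_j(v)+O(|t|))/x$, and \eqref{const} with $\xi=x/\ell$ gives $\Re(A_j(v)/x)\le-2\beta/\ell$. Also $\|z\|^d\le\ell^{-2}\|z\|$, because $\beta(d-1)>2$. As $|1+w|=1+\Re w+O(|w|^2)$, it follows from \eqref{nf} that
\begin{equation}\label{norm}
|F_j(z)|\le\Big(1-\frac{2\beta+O(|s|+|t|)}\ell\Big)\|z\|\le\Big(1-\frac\beta\ell\Big)\|z\|.
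\end{equation}
The final bound also holds for $j>r$, since then $|F_j(z)|\le(|\lambda_j|+o(1))\|z\|$ and $|\lambda_j|<1$. By Bernoulli's inequality $1-\beta/\ell\le(1+1/\ell)^{-\beta}$, so $\|F(z)\|<(\ell+1)^{-\beta}$. This proves the claim.
\end{proof}

\begin{remark}
The proof shows that $\|F(z)\|<\|z\|$ on $U$. Hence the intersection of $U$ with any polydisc $\{\|z\|<\varepsilon\}$ is invariant, as the definition of basin in \cite{BZ} requires. Moreover $t\to0$ along every orbit in $U$, so the projected orbits converge tangentially to $v$.
\end{remark}

\section{an example and a remark on dicritical shadows}

\subsection{The two hypotheses must hold along the same direction}
Let $\lambda=(\alpha,\bar\alpha,\gamma,\bar\gamma)$, where $|\alpha|=|\gamma|=1$ and $\alpha^a\gamma^b\neq1$ for all $(a,b)\in\Z^2\setminus\{0\}$. The resonances are generated by $P=(1,1,0,0)$ and $Q=(0,0,1,1)$, so $u=(z_1z_2,z_3z_4)$. Define $F_j(z)=\lambda_jz_j\exp A_j(u)$, where
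$$
A_1=u_1-u_2,\qquad A_2=-2u_1-u_2,\qquad A_3=-u_1-2u_2,\qquad A_4=-u_2.
$$
Then $k=1$ and $H(u)=-\big(u_1(u_1+2u_2),\,u_2(u_1+3u_2)\big)$. Both $(1,0)$ and $(0,1/3)$ are normalized non-degenerate characteristic directions. Along the first, $g(t)=-t^2$, so $F$ is irregular-nondegenerate. Along the second, all the $A_j$ are negative, so $F$ is parabolically-attracting.

Nevertheless $F$ has no basin of attraction. A basin would contain a point with no zero coordinate, and the same would hold for its whole orbit, which tends to $O$. Since $A_3=A_1+A_2$, the quantity $|z_3/(z_1z_2)|$ is constant along this orbit, so $|u_2/u_1|=\mathrm{const}\cdot|z_4|\to0$. Hence
$$
1/u_1'=e^{u_1+2u_2}/u_1=1/u_1+1+o(1).
$$
At time $i$ we thus have $u_1=(1+o(1))/i$ and $A_1(u)=(1+o(1))/i$. So $|z_1|$ is eventually increasing, a contradiction.

\subsection{Dicritical shadows}
Theorem \ref{precise} remains true if \eqref{irr} is replaced by $g\equiv0$. In the definition of $B_\ell$, discard $y$ and the requirement $t\neq0$, and ask instead that
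$$
|t|<\varepsilon-1/\log\ell,
$$
where $0<\varepsilon\le1$ is fixed. For large $\ell$ the box is not empty, by the same argument with $t=0$. The estimates \eqref{st}, the first estimate in \eqref{xy} and the first inequality in \eqref{norm} used only that $t$ is bounded, so they hold with constants independent of $\varepsilon$. For $\varepsilon$ small and $\ell$ large, the terms $O(|s|+|t|)$ are less than $\min(\delta,\beta)$ in modulus, which gives the inequalities for $x$ and $\|z\|$ as before. Finally, for large $\ell$, \eqref{st} yields
$$
|t'-t|=O(\ell^{-1-1/k})<\frac1{\log\ell}-\frac1{\log(\ell+1)},
$$
because the right-hand side is asymptotic to $1/(\ell\log^2\ell)$. Hence $F(B_\ell)\subset B_{\ell+1}$ in this case too.

\end{document}
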